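# Optimal Verification of Quantum Information Scrambling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scrambling unitary hides a local quantum state in many-body correlations, and its strength is commonly reported as the decay of an out-of-time-ordered correlator (OTOC). Because noise produces the same decay, experiments verify scrambling by teleporting a state through the circuit and converting the success probability and fidelity into a bound on the OTOC. Here we find the best possible conversion. It is a closed formula, valid for every message dimension and system size. It tolerates arbitrary errors in the decoder together with stochastic errors in the scrambler, and it certifies OTOC decay at every fidelity above chance. Explicit circuits saturate it for all values of the data. They also show that the formula used previously fails even for coherent errors, and that perfect teleportation is compatible with arbitrarily weak scrambling. A second bound, also optimal, covers a scrambler coupled to any environment. At the fidelity and noise levels quoted for the 7-qubit trapped-ion experiment, the certified upper bound on the OTOC is 0.60–0.69 rather than 0.47.

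---

Interactions carry a locally prepared quantum state into correlations that no small subsystem can see. This scrambling controls how quickly a black hole returns the information thrown into it [1,2], and it is quantified by out-of-time-ordered correlators (OTOCs) [3]. A measured OTOC also decays under decoherence and imperfect time reversal, so a small value alone does not establish scrambling.

Teleportation offers a remedy. Yoshida and Kitaev built a decoder that succeeds when the dynamics scramble [4], and Yoshida and Yao extracted from it a noise factor $\mathcal N$ to accompany the success probability $P$ [5]. Landsman *et al.* ran this protocol on seven trapped ions [6]. Assuming coherent errors, and citing Ref. [5], they bounded the averaged OTOC by

$$\mathcal O\le 4P^2/\mathcal N^2, \tag{1}$$

and obtained $0.47(2)$. The protocol has since been extended to qutrits, Floquet circuits and finite temperature [7–9]. Later theory has treated specified noise channels [10–12], expressed the observables of a related protocol as Loschmidt echoes [13], and added steering and benchmarking tests [14,15]. Model-free trade-offs are known from cloning, monogamy and unitarity [16–18], but they concern deterministic processes.

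To our knowledge, however, none of this work determines the largest OTOC compatible with a measured pair $(P,\mathcal N)$. That number is what the measurement verifies.

In this work, we compute it exactly, without the restriction to coherent errors. Wherever the result lies below Eq. (1), it is a stronger certificate. Wherever it lies above, Eq. (1) is false.

The idea is to read the teleportation circuit as a hypothesis test, a viewpoint familiar for deterministic entanglement recovery [17]. However faulty the decoder is, $\mathcal N$ is the probability that one fixed test accepts the true state, and $P$ is the probability that it accepts the same state with the message decorrelated. A gap between them shows that information has reached the decoder, while the OTOC measures how much has stayed behind.

We first fix the protocol. Alice prepares $|\psi\rangle$ on a register $A$ of dimension $d$, and we write $n=d^2$ and $k=n-1$. The rest of the system, $B$, shares EPR pairs with Bob's memory $B'$. A unitary $U$ maps $AB$ to $CD$, and Bob receives $D$. The averaged OTOC is

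$$\mathcal O=\int dV_A\,dW_D\,\big\langle V_A^\dagger W_D^\dagger(t)V_AW_D(t)\big\rangle , \tag{2}$$

with Haar averages, $W_D(t)=U^\dagger W_DU$, and the expectation taken at infinite temperature. It ranges from $1$ down to $1/n$.

Bob prepares an EPR pair $A'R'$, applies $U^*$ to $A'B'$, and accepts if $D$ and its counterpart $D'$ are found in an EPR state. Let $P_\psi$ be the acceptance probability and $F_\psi$ the fidelity of $R'$ with $|\psi\rangle$ upon acceptance. Averaging over a state 2-design, such as the six Pauli eigenstates of a qubit, gives [5,6]

$$P=\langle P_\psi\rangle,\qquad \mathcal N=d\big[(d+1)\langle P_\psi F_\psi\rangle-P\big],\qquad F=\frac{\mathcal N}{nP}. \tag{3}$$

Here $F$ is the entanglement fidelity. The average fidelity of accepted states is $(dF+1)/(d+1)$, and chance level is $F=1/n$.

We allow three kinds of error, all independent of $\psi$:

1. Bob's decoding and measurement may be replaced by any process on $A'B'D$ that ends in acceptance or rejection.
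2. The state of $BB'$ may be any state that is maximally mixed on $B$, and $R'$ may suffer unital noise.
3. The scrambler may be any unitary, drawn afresh in each run and correlated with the other errors. The registers $B$ and $C$ may include an infinite-temperature bath.

The third item covers miscalibration, drift, dephasing and depolarization. In its presence, $\mathcal O$ denotes the run average of Eq. (2) for the unitary that actually acted. The same unitary appears forward and backward, so $\mathcal O$ contains no decay due to mismatch. Beyond these errors, we trust Alice's preparation, the pair $A'R'$ and the readout of $R'$, and we assume that Bob's process touches neither $C$ nor $R'$.

We begin with an example showing that Eq. (1) must be replaced. On three qubits, with $A$ the first and $D$ the second, let

$$U(\theta)=\exp\!\big[i\theta(XXX+YYY+ZZZ)/\sqrt3\,\big]. \tag{4}$$

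Let the scrambler $U(\theta)$ be error-free, and let Bob over-rotate, applying $U(\theta')^*$. Then (Appendix C)

$$\mathcal O=\cos^4\theta+\tfrac13\sin^4\theta,\qquad \mathcal N=\cos^2(\theta-\theta'),\qquad P=\cos^2\theta\cos^2\theta'+\tfrac13\sin^2\theta\sin^2\theta'. \tag{5}$$

At $\theta=\pi/6$ and $\theta'=\pi/3$, the data are $P=1/4$ and $\mathcal N=3/4$. Equation (1) gives $4/9$, yet $\mathcal O=7/12$. Moreover, $F=1$ whenever $\tan\theta\tan\theta'=3$. Along that curve $\mathcal O\to1$ as $\theta\to0$, while $P\to0$. No function of the post-selected fidelity alone can therefore bound the OTOC away from one, and Eq. (1), whose right side is $1/(4F^2)$, is such a function.

Our main result uses both measured numbers. Define

$$\epsilon=1-\mathcal N,\qquad q=\frac{nP-\mathcal N}{k},\qquad s_0=\frac{k-1}{2k},\qquad b=\sqrt{\mathcal Nq}+s_0\epsilon,$$

$$x_1=(1-s_0)\sqrt\epsilon+\sqrt{s_0^2\epsilon+q},\qquad x_2=b+\sqrt{b^2+\epsilon/k-q}. \tag{6}$$

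*Under the errors above, for all finite dimensions of $A,B,C,D$,*

$$\boxed{\;\mathcal O\le\frac{1+k\,x_*^2}{n},\qquad x_*=\begin{cases}x_1,& F\ge 4k/n^2,\\ x_2,& 1/n<F\le 4k/n^2.\end{cases}\;} \tag{7}$$

*For every pair with $0<P<\mathcal N\le\min(1,nP)$, some allowed experiment produces that pair and attains equality.*

The proof occupies Appendices A–C. When $d$ is a power of two, coherent errors alone attain the lower-fidelity branch and approach the other arbitrarily closely. For qubit registers, assuming coherent errors therefore cannot improve the bound. For a single qubit, the branches meet at $F=3/4$, which is the optimal cloning fidelity of $5/6$ for states. A convenient linear form, valid for all qubit data, is

$$\mathcal O\le 2P-\tfrac14+\tfrac43(1-\mathcal N). \tag{8}$$

Equation (7) is nontrivial at every fidelity above chance, whereas Eq. (1) is empty for $F\le1/2$. It also reduces to $\mathcal O\le P$ at $\mathcal N=1$, the exact noiseless value. For example, a partial scrambler with $P=0.5$ and $\mathcal N=0.9$ is certified to have $\mathcal O\le0.73$, where Eq. (1) returns $1.23$.

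The certificate concerns the dynamics that took place, since the data depend on nothing else. It extends to the intended unitary in two useful cases. If the errors are coherent, $P$ and $\mathcal N$ are symmetric in the two arms, so it suffices that either arm be faithful. If the circuit is Clifford and its faults are stochastic Pauli operators, every realization differs from the intended unitary by a Pauli operator and has the same averaged OTOC.

We now return to the trapped-ion experiment. Its reported value $0.47(2)$ corresponds to $F=0.73(2)$. We have not reanalyzed the raw data. Instead we evaluate the bound across the range $\mathcal N\approx0.60$–$0.75$ that Ref. [6] quotes for a control circuit of comparable size.

| $F$ | $\mathcal N$ | $P$ | Eq. (7) | Eq. (10), any environment |
|---|---|---|---|---|
| 0.73 | 0.60 | 0.205 | 0.69 | 0.82 |
| 0.73 | 0.73 | 0.250 | 0.61 | 0.77 |
| 0.73 | 0.75 | 0.257 | 0.60 | 0.76 |

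The qualitative conclusion of that experiment survives, now without neglecting decoherence. The number $0.47$ does not follow from $P$ and $\mathcal N$: each entry in the fourth column is attained by the circuits of Eq. (4) in the same seven-qubit geometry.

Repeating the test on different outputs certifies delocalization. The quantity $n(1-\mathcal O)/k$ is the average weight with which an evolved non-identity Pauli operator of $A$ acts on $D$. Summing $1-x_*^2$ over single-qubit choices of $D$ thus bounds the mean operator size from below. For a qubit message, permutations and single-qubit gates have size one. With three outputs at $P=1/4$, state fidelities of 75% already exclude such circuits, and 80% certifies a size of at least $1.40$.

The result also covers every deterministic decoder, including the Grover decoder of Refs. [4,6], on substituting $P=1/n$ and $\mathcal N=F$. In particular,

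$$\mathcal O\le\frac1n+\frac nk(1-F), \tag{9}$$

which coincides with Eq. (7) for $F\ge4k/n^2$.

Finally, we remove all restrictions on the noise in the scrambler. Any channel is a unitary on a larger system, so let $B$ include an arbitrary environment and start in an arbitrary state $\rho_B$. Evaluate Eq. (2) in the state $(I_A/d)\otimes\rho_B$. *Then, for all $F>1/n$,*

$$\mathcal O\le\frac{1+k\,x_2}{n}, \tag{10}$$

*and no smaller function of $(P,\mathcal N)$ holds for all system sizes.* This covers amplitude damping and finite temperature. At $P=1/n$, Eq. (10) is the known monogamy relation $n\mathcal O\le(\sqrt F+\sqrt{k(1-F)})^2$ [16,17], with the OTOC read as a recovery fidelity. That relation approaches $1/n$ only as $\sqrt{1-F}$, so Eq. (9) improves on it quadratically.

Several questions remain. First, experiments record every Bell outcome, and using the rejected outcomes could give certificates stronger than any based on $(P,\mathcal N)$. Second, our optimality statements range over all system sizes, and Eq. (10) in particular may improve when $D$ is small. Finally, it would be useful to find similar bounds for higher-point OTOCs.

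Data availability: No experiments or simulations were performed. All numbers are quoted from Ref. [6] or evaluated from the formulas above.

## References

[1] P. Hayden and J. Preskill, JHEP **09** (2007) 120.

[2] Y. Sekino and L. Susskind, JHEP **10** (2008) 065.

[3] P. Hosur, X.-L. Qi, D. A. Roberts, and B. Yoshida, JHEP **02** (2016) 004.

[4] B. Yoshida and A. Kitaev, arXiv:1710.03363.

[5] B. Yoshida and N. Y. Yao, Phys. Rev. X **9**, 011006 (2019).

[6] K. A. Landsman *et al.*, Nature **567**, 61 (2019); arXiv:1806.02807.

[7] M. S. Blok *et al.*, Phys. Rev. X **11**, 021010 (2021).

[8] K. Seki, Y. Kikuchi, T. Hayata, and S. Yunoki, arXiv:2405.07613.

[9] J. Bang *et al.*, arXiv:2607.28486.

[10] N. Bao and Y. Kikuchi, arXiv:2009.13493.

[11] T. Hayata, Y. Hidaka, and Y. Kikuchi, arXiv:2103.05179.

[12] L. Haas, C. Carisch, and O. Zilberberg, arXiv:2408.02810.

[13] N. Sun, L. Feng, and P. Zhang, arXiv:2606.17251.

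[14] H.-W. Huang *et al.*, arXiv:2606.16451.

[15] J. Harris, B. Yan, and N. A. Sinitsyn, Phys. Rev. Lett. **129**, 050602 (2022).

[16] N. J. Cerf, J. Mod. Opt. **47**, 187 (2000).

[17] J. M. Renes, arXiv:1707.01114.

[18] M. Girling, C. Cirstoiu, and D. Jennings, arXiv:2104.04352.

[19] J. E. Wilkins, Ann. Math. Statist. **15**, 333 (1944).

[20] B. Yan and N. A. Sinitsyn, Phys. Rev. Lett. **125**, 040605 (2020).

## Appendices

### Appendix A: Teleportation as a Hypothesis Test

Throughout, $\Phi$ is an EPR projector and $\pi$ is a maximally mixed state. The operators $\sigma_0=I,\sigma_1,\dots,\sigma_k$ are the generalized Pauli operators in dimension $d$. We fix one realization of the errors until stated otherwise.

#### Probabilistic Decoders

Entangle $A$ with a reference $R$ and set $|\Psi\rangle=U|\Phi\rangle_{RA}|\Phi\rangle_{BB'}$. Write $Z=B'D$, and let $\rho$ denote marginals of $\Psi$. Projecting $R$ onto $\psi^*$ prepares $\psi$, and the average of $\psi^*\otimes\psi$ is $(I+d\Phi)/[d(d+1)]$. Hence $(d+1)\langle P_\psi F_\psi\rangle=P+dJ$, where $J$ is the probability that Bob accepts and $RR'$ is found in $\Phi$. By Eq. (3), $\mathcal N=nJ$.

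Acceptance is described by an operator $0\le M\le I$ on $A'Z$. A faulty $BB'$ state with marginal $\pi_B$ arises from $\Phi_{BB'}$ through a channel on $B'$. A unital channel on $R'$ acts on $\Phi_{A'R'}$ as a channel on $A'$ with transposed Kraus operators. Both can be absorbed into $M$.

Since $\langle\Phi|_{RR'}|\Phi\rangle_{A'R'}=d^{-1}\sum_i|i\rangle_{A'}\langle i|_R$, identifying $A'$ with $R$ gives

$$\mathcal N=\mathrm{Tr}[M\rho_{RZ}],\qquad P=\mathrm{Tr}[M(\pi_R\otimes\rho_Z)]. \tag{A1}$$

Define $\chi_a=M^{1/2}\sigma_a|\Psi\rangle$, with $\sigma_a$ acting on $R$. Averaging over Pauli operators depolarizes $R$, so $\sum_a\|\chi_a\|^2=nP$. Therefore

$$\|\chi_0\|^2=\mathcal N,\qquad \sum_{a\ge1}\|\chi_a\|^2=kq. \tag{A2}$$

#### Coherent Errors

Suppose that Bob applies $U'^*$ and measures perfectly. Then $M=U'^T(I_{C'}\otimes\Phi_{DD'})U'^*=d_C\,\rho'_{RZ}$, where $\rho'$ is built from $U'$ as $\rho$ is from $U$. Thus

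$$\mathcal N=\frac{\|\mathrm{Tr}_D(UU'^\dagger)\|_2^2}{d_Cd_D^2},\qquad P=\frac{d_C}{d}\mathrm{Tr}[\rho_Z\rho'_Z]. \tag{A3}$$

Both expressions are symmetric in $U$ and $U'$.

#### Deterministic Decoders

For a channel $\mathcal D$ from $Z$ to $R'$ with entanglement fidelity $F$, take $M=\mathcal D^\dagger(\Phi_{RR'})$. Then $0\le M\le I$, and Eq. (A1) holds with $\mathcal N=F$ and $P=1/n$.

### Appendix B: Proof of the Bounds

Let $\tau$ be the normalized trace on $RC$. Because $\rho_C$ is maximally mixed,

$$\rho_{RC}=\frac{I+K}{d\,d_C},\qquad K=K^\dagger=\sum_{a\ge1}\sigma_a\otimes N_a .$$

Define $Y\ge0$ on $C$ by

$$kY^2=\tfrac1d\mathrm{Tr}_RK^2=\sum_{a\ge1}N_a^\dagger N_a=\sum_{a\ge1}N_aN_a^\dagger .$$

For every function $g$,

$$\tau[g(Y)K]=0,\qquad \tau[g(Y)K^2]=k\,\tau[g(Y)Y^2]. \tag{B1}$$

We use the identity $\mathcal O=2^{-I^{(2)}(R:Z)}$, where $I^{(2)}$ is the Rényi-2 mutual information in $\Psi$ [3,5]. As $\Psi$ is pure, it reads

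$$\mathcal O=\frac{d_C}{d}\mathrm{Tr}\rho_Z^2=\frac{d_C}{d}\mathrm{Tr}\rho_{RC}^2=\frac{1+kx^2}{n},\qquad x^2\equiv\tau(Y^2). \tag{B2}$$

Here $0\le x\le1$, since $\mathcal O\le1$. We must show that $x\le x_*$.

#### A Third-Moment Inequality

For any vector $v$, the Cauchy–Schwarz inequality gives $\|Kv\|^2\le k\sum_{a\ge1}\|N_av\|^2$. Hence $K^2\le k^2Y^2$. The square root is operator monotone, so $K\le|K|\le kY$. Expanding with Eq. (B1),

$$0\le\tau\big[(K+Y)(kY-K)(K+Y)\big]=(k-2)\,\tau(YK^2)+k\,\tau(Y^3)-\tau(K^3).$$

Therefore

$$\tau(K^3)\le k(k-1)\,\tau(Y^3). \tag{B3}$$

This is an operator analogue of Wilkins' bound on the skewness of $n$ numbers [19].

#### A Constraint on Every Test

Fix $\lambda>0$ and $\beta\ge0$, and set $\alpha=(I+k\beta^2Y^2/\lambda)^{1/2}$. Operators on $C$ commute with $M$, so

$$\eta\equiv M^{1/2}(\alpha-\beta K)|\Psi\rangle=\alpha\chi_0-\beta\sum_{a\ge1}N_a\chi_a .$$

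Thus $\chi_0$ is the image of the column $(\eta,\sqrt\lambda\chi_1,\dots,\sqrt\lambda\chi_k)$ under the row of operators

$$L=\alpha^{-1}\big(I,\ \beta N_1/\sqrt\lambda,\ \dots,\ \beta N_k/\sqrt\lambda\big).$$

The choice of $\alpha$ makes $LL^\dagger=I$, so $L$ is a contraction. With Eq. (A2) and $M\le I$, this gives

$$\mathcal N-\lambda kq\le\|\eta\|^2\le\|(\alpha-\beta K)\Psi\|^2. \tag{B4}$$

The last expression equals $\tau[(I+K)(\alpha-\beta K)^2]$. By Eqs. (B1) and (B3),

$$\mathcal N-\lambda kq\le\tau\big[\alpha^2-2k\beta\alpha Y^2+k\beta^2Y^2+k(k-1)\beta^2Y^3\big]. \tag{B5}$$

All operators in Eq. (B5) are functions of $Y$. Choose $s\ge0$ with $k\lambda s^2\le1$, and put $c=\sqrt{1-k\lambda s^2}$. Applying Cauchy–Schwarz to each eigenvalue, with the unit vector $(c,s\sqrt{k\lambda})$, gives $\alpha\ge c+ks\beta Y$. Hence

$$\epsilon+\lambda kq\ge k\,\tau\Big[\big(2\beta c-\beta^2(1+\lambda^{-1})\big)Y^2+2k(s-s_0)\beta^2Y^3\Big]. \tag{B6}$$

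If $s\ge s_0$, the cubic coefficient is nonnegative. Jensen's inequality $\tau(Y^3)\ge x^3$ then yields

$$\epsilon+\lambda kq\ge kx^2(2\beta c-\beta^2m),\qquad m=1+\lambda^{-1}-2k(s-s_0)x. \tag{B7}$$

For fixed $\lambda,\beta,s$, the left side is affine in $(P,\mathcal N)$ and the right side is convex in $x^2$. Equation (B7) therefore also holds for the run averages of $P$, $\mathcal N$ and $x^2$, which we use from now on.

Set $r=\sqrt{q/\mathcal N}$, so that $F=1/(1+kr^2)$. We have $k+k^2s_0^2=n^2/4$. The condition $F>1/n$ therefore means $r<1$, and $F\ge4k/n^2$ means $r\le s_0$.

#### The High-Fidelity Branch

For $0<w<1$, take $s=s_0$, $\lambda=w/(1-w)$ and $\beta=wc$. Multiplying Eq. (B7) by $1-w$ gives

$$(1-w)\epsilon+wkq\ge wx^2\,(k-wn^2/4). \tag{B8}$$

If $k\lambda s_0^2>1$, the right side is nonpositive, so Eq. (B8) holds for all $w$ in this range.

The number $x_1$ is the larger root of

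$$Q_1(x)=kx^2-n\sqrt\epsilon\,x+\epsilon-kq,$$

and $x_1\ge\sqrt\epsilon$. We may therefore assume $x>\sqrt\epsilon$. For $\epsilon>0$, the choice $w=2\sqrt\epsilon/(nx)$ turns Eq. (B8) into $Q_1(x)\le0$. For $\epsilon=0$, let $w\to0$. In both cases $x\le x_1$.

This argument holds at every fidelity, and setting $P=1/n$ gives Eq. (9). Taking $n=4$ and $w=3/8$ in Eq. (B8) gives Eq. (8).

#### The Low-Fidelity Branch

The number $x_2$ is the larger root of

$$Q_2(x)=kx^2-2kbx+kq-\epsilon=k(x-r)(x-r\mathcal N)-\epsilon h,$$

where $h=1-x+kx(1-r)$. For any $r<1$ we have $Q_2(r)\le0$ and $Q_2(1)=k\mathcal N(1-r)^2>0$, so $r\le x_2<1$.

Let $r\ge s_0$. We may assume $x>r$, and then $h>0$. Choose

$$s=r,\qquad \lambda=\frac{x-r}{rh}.$$

This choice is admissible because $hc^2=(1-x)(1+kx)+k(x-r)^2>0$. Also $m=\lambda^{-1}+h-krx$, so

$$r\lambda m=r+(x-r)-k\lambda r^2x=xc^2,$$

and in particular $m>0$. With $\beta=c/m$, Eq. (B7) becomes $\epsilon+\lambda kr^2\mathcal N\ge k\lambda rx$. Multiplying by $h$ gives $Q_2(x)\le0$, so $x\le x_2$. This proves the inequality in Eq. (7).

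#### Arbitrary Environments

Now let $B'$ purify an arbitrary $\rho_B$. Equations (A1) and (A2) are unchanged. In Eq. (2), move $V_A^\dagger$ onto $R$ using $\langle\Phi|V_A^\dagger=\langle\Phi|V_R^*$, and use $\int dV\,V_R^*\otimes V_A=\Phi_{RA}$. It follows that $\mathcal O$ is the probability of finding $RA$ in $\Phi$ after applying $U$, depolarizing $D$, and applying $U^\dagger$. Reference [20] uses a similar link between OTOCs and recovery.

The holder of $C$ can carry out the last two steps alone, using a fresh maximally mixed copy of $D$. Purify this operation to an isometry on $C$, with output register $A''$, and apply it to $\Psi$. This leaves $\rho_{RZ}$ unchanged, and now $\langle\Phi_{RA''}\rangle=\mathcal O$.

Write $\mathcal O=(1+kz)/n$, so that $z\le1$. Since $x_2\ge r$, we may assume $z>r$. Define

$$K=z(n\Phi_{RA''}-I)=\sum_{a\ge1}\sigma_a\otimes z\sigma_a^* .$$

The derivation of Eq. (B4) used only $\sum_aN_aN_a^\dagger=kY^2$, which now holds with $Y=zI$. Direct calculation gives $\langle K\rangle=kz^2$ and $\langle K^2\rangle=kz^2+k(k-1)z^3$. Equations (B5) and (B6) thus hold with $Y=zI$.

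Jensen's inequality is no longer needed, so Eq. (B7) holds with $x=z$ and without the restriction $s\ge s_0$. The low-fidelity argument then gives $z\le x_2$ for every $r>0$. Increasing $q$ preserves Eq. (B7), so the case $r=0$ follows by continuity. This proves Eq. (10).

### Appendix C: Saturating Circuits

#### Qubit Registers

Let $d$ be a power of two, with Hermitian Pauli operators $\sigma_a$. Take $B=DE$ and $C=AE$, where $d_D=d$ and $E$ carries mutually anticommuting Hermitian unitaries $\gamma_1,\dots,\gamma_k$. Define

$$H=\frac1{\sqrt k}\sum_{a\ge1}\sigma_a^A\otimes\sigma_a^D\otimes\gamma_a .$$

The operators $\sigma_a\otimes\sigma_a$ commute, so the terms of $H$ anticommute and $H^2=I$. Hence $U(\theta)=e^{i\theta H}=\cos\theta+iH\sin\theta$. For $d=2$ we may take $\gamma_a=\sigma_a$, which gives Eq. (4).

Put $u_0=\cos\theta$ and $u_a=\sin\theta/\sqrt k$ for $a\ge1$, and define $u_a'$ from $\theta'$ in the same way. The states $\sigma_a|\Phi\rangle_{RA}$ are orthonormal, so $\rho_Z=\sum_au_a^2\,\Phi_a\otimes\pi_{E'}$. Here the $\Phi_a$ are the Bell projectors on $D$ and its partner in $B'$, and $E'$ is the partner of $E$. Since $\mathrm{Tr}_DH=0$, Eqs. (A3) and (B2) give

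$$\mathcal O=\sum_au_a^4,\qquad P=\sum_au_a^2u_a'^2,\qquad \mathcal N=\cos^2(\theta-\theta'). \tag{C1}$$

This includes Eq. (5).

Given target data, set $\cos^2\theta=(1+kx_2)/n$ with $0<\theta<\pi/2$, so that $\mathcal O=(1+kx_2^2)/n$. Choose

$$\cos\theta'=\frac{\sqrt{\mathcal N}+k\sqrt q}{n\cos\theta},\qquad \sin\theta'=\frac{k(\sqrt{\mathcal N}-\sqrt q)}{n\sin\theta}.$$

The squares sum to $1+Q_2(x_2)/[(1+kx_2)(1-x_2)]=1$, so this angle exists. Equation (C1) returns the target $\mathcal N$ and $P=(\mathcal N+kq)/n$. Thus $x=x_2$ is attained for all data, which saturates the low-fidelity branch.

For the high-fidelity branch, let $f=\epsilon+q/s_0^2$. The condition $r\le s_0$ gives $f\le1$. With probability $1-f$, run the error-free circuit with $\cos^2\theta=1/n$, for which $\epsilon=q=x=0$. With probability $f$, run the circuit above with data $(\epsilon/f,\,q/f)$; if $q=0$, use $\theta=0$ and $\theta'=\pi/2$. These data have $b=s_0$, so this circuit has $x=s_0+(1-s_0)\sqrt{\epsilon/f}$. The mixture reproduces $(\epsilon,q)$, and its average $x^2$ is

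$$\big[s_0\sqrt f+(1-s_0)\sqrt\epsilon\,\big]^2=x_1^2 .$$

For dyadic $f$, the same statistics arise from fixed unitaries. Add qubits to $B$ that control $\theta$ and remain in $C$, and let their EPR partners control $\theta'$. Then $P$, $\mathcal N$ and $\mathcal O$ are uniform averages over the control values. Coherent errors therefore approach every point of this branch.

#### Other Dimensions

For general $d$, let $U=e^{i\phi\,\mathrm{SWAP}}$ act on two qudits, with $C=A$ and $D=B$. Then $\rho_{RC}=\cos^2\!\phi\;\Phi+\sin^2\!\phi\;\pi_{RC}$. Choosing $\cos^2\phi=x_2$ gives

$$|\Psi\rangle=\sum_au_a\,\sigma_a|\Phi\rangle_{RC}\,|a\rangle_Z \tag{C2}$$

in a suitable basis of $Z$. Define $\Psi'$ from the amplitudes $u_a'$ in the same basis, and let Bob's faulty measurement be $M=d\,\mathrm{Tr}_C|\Psi'\rangle\langle\Psi'|$. This is a projector because $\Psi'$ is maximally mixed on $C$. Equation (A1) gives $\mathcal N=(\sum_au_au_a')^2$ and $P=\sum_au_a^2u_a'^2$. Equation (C1) therefore holds again, and the same angles and random mixtures attain Eq. (7).

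#### Arbitrary Environments

Let $B=D$ consist of an $n$-level register and an $\ell$-level control, both starting in $|0\rangle$. When the control is $|0\rangle$, let $U$ be a unitary extension of $|\psi\rangle|0\rangle\mapsto\sum_au_a\sigma_a|\psi\rangle|a\rangle$. Otherwise let it act trivially. This prepares the state (C2), and the same $M$ gives the target data.

After $D$ is depolarized, $U^\dagger$ acts trivially with probability $1-1/\ell$. The recovery form of the OTOC in Appendix B then gives $\mathcal O\ge(1-1/\ell)\,u_0^2$. Since $u_0^2=(1+kx_2)/n$, this approaches Eq. (10) as $\ell\to\infty$.
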